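\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{lmodern,mathtools,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda_{\max}}
\newcommand{\dirac}{\boldsymbol\delta}
\DeclareMathOperator{\Tr}{Tr}

\title[Exact upper tail for the sum of two random matrices]{Exact asymptotics for the upper tail of the largest eigenvalue of the sum of two random matrices}
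\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the largest eigenvalue of $A+UBU^*$, where $A$ and $B$ are deterministic and $U$ is a Haar orthogonal or unitary matrix. Guionnet and Ma\"ida found the exponential rate of its large deviations. We compute the probability of an upper large deviation itself, up to a factor $1+o(1)$. The matrices are only assumed to be bounded, and may have any number of outliers. The formula holds from any fixed distance above the edge of the free convolution up to the sum of the largest eigenvalues of $A$ and $B$, across all the phase transitions of the rate function.
\end{abstract}

\maketitle

\section{Introduction}

The spectrum of a sum of two Hermitian matrices is not determined by the spectra of the summands, but it becomes predictable in large dimension when the two eigenbases are placed at random. Let $A$ and $B$ be deterministic of size $N$, let $U$ be Haar distributed, and set $H=A+UBU^*$. By \cite{Vo91}, the spectral measure of $H$ is close to the free convolution of those of $A$ and $B$. Without outliers, the largest eigenvalue $\lm$ of $H$ sticks to the edge of the limiting measure \cite{CM14}. Spikes of $A$ or $B$ may detach it, to a position found in \cite{BBCF17}. The subject of this paper is the probability that $\lm$ exceeds its typical value by a macroscopic amount.

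This probability is known on the logarithmic scale. Guionnet and Ma\"ida \cite{GM20} proved a large deviation principle for $\lm$, assuming that the spectral measures and the largest eigenvalues of $A$ and $B$ converge, together with a condition \textsf{(NoOut)} which prevents $H$ from having an outlier. When there is an outlier, their two bounds still match above it. Mergny and Potters \cite{MP22} derived right tail rates for general invariant sums and products. Related large deviation principles cover Wigner matrices \cite{GH20}, deformed Gaussian matrices without an outlier \cite{Mc21} or with one \cite{BG24}, and polynomials in Haar unitary \cite{Au} or Gaussian \cite{GHR26} matrices. All these results determine probabilities up to a factor $\e^{o(N)}$. True equivalents, in the spirit of Bahadur and Ranga Rao \cite{BR60}, have been obtained for ensembles whose eigenvalues form a Coulomb gas \cite{BN12,Fo12,EKS16}. We are not aware of such a result for $A+UBU^*$ with general $A$ and $B$.

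We obtain an equivalent for arbitrary bounded $A$ and $B$, in both symmetry classes. It reveals features that the rate function does not see. The power of $N$ in the prefactor changes when the top eigenvector of $H$ acquires a macroscopic component along a top eigenvector of $A$ or of $B$. The constant then depends on the microscopic arrangement of their largest eigenvalues.

We use the tilt by spherical integrals of \cite{GH20,GM20} only for an a priori bound, from which a perturbation argument locates the top eigenvector. The probability is then computed from a Kac--Rice formula. Counting eigenvectors as critical points is the basis of the Euler characteristic method, see \cite{Ku23}, and conditioning on the top eigenvector is also the starting point of \cite{BG24}. The description of the rate by two branches of a Stieltjes transform appears in \cite{MP22,BG24}.

\section{Statement of the results}\label{sec:results}

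Let $A=A_N$ and $B=B_N$ be real diagonal matrices with entries $a_1\ge\dots\ge a_N$ and $b_1\ge\dots\ge b_N$, and with spectral measures $\hat\mu_A$ and $\hat\mu_B$. Under $\PP$, the matrix $U$ is Haar distributed on the orthogonal group if $\beta=1$ and on the unitary group if $\beta=2$. We put
\[
\kappa=\beta/2,\qquad n=\kappa N.
\]
A prime marks the quantity built from $B$ instead of $A$, and a dot denotes a derivative. The dependence on $N$ is mostly left implicit.

The function $G_A(z)=\frac1N\Tr(z-A)^{-1}$ is a decreasing bijection from $(a_1,\infty)$ to $(0,\infty)$. With $K_A$ its inverse, define
\[
F(s)=K_A(1/s)+K_B(1/s)-s\quad(s>0),\qquad F(0)=a_1+b_1,\qquad r_N=\inf_{s\ge0}F(s).
\]

\begin{lemma}\label{lem:F}
The function $F$ is convex, $1$-Lipschitz, and tends to $+\infty$. The number $r_N$ is the right edge of the support of $\mu_N=\hat\mu_A\boxplus\hat\mu_B$.
\end{lemma}

Since it is computed at finite $N$, the edge $r_N$ takes outliers into account. As $\lm\le a_1+b_1$ always holds, we work under the following hypothesis on the matrices and on the level $x=x_N$.

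\begin{assumption}\label{hyp}
There are $M,\eps>0$, independent of $N$, such that
\[
\|A\|,\|B\|\le M\qquad\text{and}\qquad r_N+\eps\le x<a_1+b_1 .
\]
\end{assumption}

The equation $F(s)=x$ then has two roots $s_1>s_2>0$. For $k=1,2$, let
\[
t_k=\frac1{s_k},\quad z_k=K_A(t_k),\quad \xi_{k,i}=\frac{s_k}{z_k-a_i}-1,\quad
\alpha_k=\frac1N\sum_{i=1}^N\xi_{k,i}^2,\quad q_k=\alpha_k\alpha_k'.
\]
Thus $z_k+z_k'=x+s_k$ and $\sum_i\xi_{k,i}=0$. We shall see that $q_1<1<q_2$. We also set
\[
T=t_2-t_1,\qquad \Delta=z_1-z_2,\qquad \ell=\Delta/T,\qquad \tau=t_1t_2\Delta\Delta'.
\]
The rate function at size $N$ and our approximation of the tail are
\begin{equation}\label{def:Pi}
I_N(x)=\kappa\int_{t_1}^{t_2}\big(x-F(1/t)\big)\dd t,\qquad
\Pi_N(x)=\frac{\Gamma(\kappa)}{2\pi}\sqrt{\frac{1-q_1}{q_2-1}}\;\frac{\e^{-NI_N(x)}}{\big(n\tau(1-q_1)\big)^{\kappa}}.
\end{equation}

One more factor records the arrangement of the top eigenvalues. Call the sequence $(A_N,B_N,x_N)$ \emph{regular} if the limits
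\[
p_i=\lim\frac{\xi_{2,i}}{\sqrt{N\alpha_2}},\qquad p_i'=\lim\frac{\xi'_{2,i}}{\sqrt{N\alpha_2'}}\quad(i\ge1),\qquad \varrho=\lim q_2^{-1/2}
\]
exist. All these quantities lie in $[-1,1]$, so \emph{every sequence has a regular subsequence}. Let $\gamma_i,\gamma_i'$ be independent Gamma variables of shape $\kappa$ and scale $1$, and put $W_p=\kappa^{-1/2}\sum_ip_i(\gamma_i-\kappa)$. Let $(Y,Y')$ be an independent centred Gaussian vector with variances $1-\|p\|_2^2$ and $1-\|p'\|_2^2$ and covariance $-\varrho$. We define
\begin{equation}\label{def:chi}
\chi=2\pi\sqrt{1-\varrho^2}\;\mathsf f(0,0),\qquad\text{where $\mathsf f$ is the density of }(Y+W_p,\;Y'+W'_{p'}).
\end{equation}
We check in Section \ref{sec:llt} that $(Y,Y')$ exists and that $\mathsf f$ is continuous and positive at the origin. Note that $\chi=1$ when $p=p'=0$.

To describe the top eigenvector, attach to unit vectors $v,v'$ the finite measure
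\[
\vartheta_v=\frac1\ell\sum_i|v_i|^2(z_1-a_i)(z_2-a_i)\,\delta_{a_i}
\]
and its analogue $\vartheta'_{v'}$. With $\dd$ the bounded Lipschitz distance, let
\[
\cO_\delta=\cO_\delta(x)=\{(v,v'):\ \dd(\vartheta_v,\hat\mu_A)<\delta,\ \dd(\vartheta'_{v'},\hat\mu_B)<\delta\}.
\]
For a set $\cO$ of pairs, $\mathsf E(\cO)$ is the event that $(v,U^*v)\in\cO$ for some unit eigenvector $v$ of $H$ associated with $\lm$. The first step is an upper bound which also locates $v$.

\begin{proposition}\label{prop:up}
Under Assumption \ref{hyp}, $\PP(\lm>x)\le t_2^{-\kappa}\e^{-NI_N(x)+o(N)}$. Moreover, for each $\delta>0$ there is $c_\delta>0$ such that, for large $N$,
\[
\PP\big(\lm>x,\ \mathsf E(\cO_\delta^c)\big)\le t_2^{-\kappa}\e^{-N(I_N(x)+c_\delta)}.
\]
\end{proposition}

The second step evaluates the contribution of the remaining eigenvectors.

\begin{proposition}\label{prop:dens}
Under Assumption \ref{hyp} and for small $\delta$, the measure $\PP(\lm\in\dd y,\ \mathsf E(\cO_\delta))$ has the density $\mathsf p(y;\cO_\delta)$ given by \eqref{eq:KR} below. Along a regular sequence,
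\[
\limsup_{N\to\infty}\left|\frac{\mathsf p(x;\cO_\delta)}{\chi\,nT\,\Pi_N(x)}-1\right|\le C(M,\eps)\,\delta .
\]
\end{proposition}

Together they give our main result.

\begin{theorem}\label{theo:main}
Let $\beta=1$ or $2$, and let Assumption \ref{hyp} hold. Along every regular sequence,
\[
\PP(\lm>x)=\big(\chi+o(1)\big)\,\Pi_N(x).
\]
Without regularity, $C^{-1}\Pi_N(x)\le\PP(\lm>x)\le C\,\Pi_N(x)$ for $N\ge N_0$, where $C$ and $N_0$ depend only on $M$ and $\eps$.
\end{theorem}

\begin{corollary}\label{cor:cond}
Under Assumption \ref{hyp} and conditionally on $\lm>x$, the variable $nT(\lm-x)$ converges in law to a standard exponential variable, and the top eigenvector $v$ satisfies $\dd(\vartheta_v,\hat\mu_A)+\dd(\vartheta'_{U^*v},\hat\mu_B)\to0$ in probability.
\end{corollary}

We now specialize to the setting of \cite{GM20}: the norms are bounded, $\hat\mu_A\to\mu_a$, $\hat\mu_B\to\mu_b$, $a_1\to\rho_a$ and $b_1\to\rho_b$. Write $G_\mu$ for the Stieltjes transform of $\mu$, put $g_a=G_{\mu_a}(\rho_a)$ and $g_b=G_{\mu_b}(\rho_b)$, and let $\mathsf r$ be the right edge of $\mu_a\boxplus\mu_b$. Condition \textsf{(NoOut)} reads $G_{\mu_a\boxplus\mu_b}(\mathsf r)\le\min(g_a,g_b)$.

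\begin{corollary}\label{cor:phases}
In this setting $r_N$ has a limit $r_*$, which equals $\mathsf r$ under \textsf{(NoOut)}. Theorem \ref{theo:main} applies to each fixed $x\in(r_*,\rho_a+\rho_b)$, the rate $I_N(x)$ tends to the rate $I^\beta(x)$ of \cite{GM20}, and $t_2$ has a limit $\bar t$.

Say that $A$ is delocalized if $\bar t<g_a$, and localized with multiplicity $m$ if $\bar t>g_a$, $a_1=\dots=a_m$ and $\liminf(a_m-a_{m+1})>0$; likewise for $B$. If $j\in\{0,1,2\}$ of the two matrices are localized and the others are delocalized, then
\[
\PP(\lm>x)\sim\chi\,\Pi_N(x)\sim C(x)\,N^{-(\beta+j)/2}\,\e^{-NI_N(x)},\qquad 0<C(x)<\infty .
\]
Here $\chi$ is the product, over the localized matrices, of $\sqrt{2\pi}\,(m\kappa)^{m\kappa-1/2}\e^{-m\kappa}/\Gamma(m\kappa)$.
\end{corollary}

As an illustration, let $A$ and $B$ have rank one, with nonzero eigenvalues $a,b>0$, and let $\max(a,b)<x<a+b$. The event is then $|U_{11}|^2>y$ with $y=(x-a)(x-b)/(ab)$, and the theorem returns the Beta tail $n^{\kappa-1}y^{\kappa-1}(1-y)^{n-\kappa}/\Gamma(\kappa)$. The theorem also covers products: for $A>0$, the largest eigenvalue of $A^{1/2}UBU^*A^{1/2}$ exceeds $x$ exactly when that of $-xA^{-1}+UBU^*$ is positive.

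We do not treat deviations below $r_N$, nor the moderate regime $x-r_N\to0$. Formally, near a square root edge one has $n\tau(1-q_1)\approx6NI_N(x)$ and $q_2-1\approx1-q_1$. Then \eqref{def:Pi} becomes the right tail of the Tracy--Widom law, with the constant of \cite{BN12}. This suggests that the formula persists in the moderate regime, but we have not proved it.

The paper is organized as follows. Section \ref{sec:rate} collects properties of the parameters, and Section \ref{sec:up} proves Proposition \ref{prop:up}. The Kac--Rice formula is derived in Section \ref{sec:KR}. Its two ingredients are evaluated in Sections \ref{sec:det} and \ref{sec:llt}, which yields Proposition \ref{prop:dens}. The theorem and its corollaries are deduced in Section \ref{sec:end}.

\section{Properties of the rate function $I_N$}\label{sec:rate}

From now on, $c$, $C$ and the constants implied by $O(\cdot)$ and $\asymp$ depend only on $M$ and $\eps$. A limit that holds along all sequences satisfying Assumption \ref{hyp} is automatically uniform, and to prove one we may pass to subsequences.

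Let $L_A(z)=\frac1N\log\det(z-A)$ and, for $t>0$,
\[
\phi_x(t)=1+\log t+\max_{z>a_1,\,z'>b_1}\big\{L_A(z)+L_B(z')-t(z+z'-x)\big\}.
\]
The maximum is attained at $(K_A(t),K_B(t))$, so $\dot\phi_x(t)=x-F(1/t)$. Writing $\phi=\phi_x$, we get
\begin{equation}\label{eq:phi}
\phi(t_k)=L_A(z_k)+L_B(z_k')+\log t_k,\qquad I_N(x)=\kappa\big(\phi(t_2)-\phi(t_1)\big),\qquad \dot I_N(x)=\kappa T.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:F}]
The function $1/G_A$ is a harmonic mean of affine functions, hence concave. Its inverse $z(s)=K_A(1/s)$ is therefore convex, with $z(0+)=a_1$ and $z(s)\ge a_N+s$. Put $\alpha(s)=\frac1N\sum_i\big(s/(z(s)-a_i)-1\big)^2$. Then
\begin{equation}\label{eq:Fdot}
\dot z=\frac1{1+\alpha},\qquad \dot F=\dot z+\dot z'-1=\frac{1-\alpha\alpha'}{(1+\alpha)(1+\alpha')},
\end{equation}
which proves the first assertion. Being analytic on $(0,\infty)$, $F$ has a unique minimizer $s_*\ge0$.

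For $y>r_N$, let $t_1(y)$ be the smallest root of $F(1/t)=y$. This function is analytic on $(r_N,\infty)$, and either it or its derivative blows up at $r_N$. For large $y$ it equals $G_{\mu_N}(y)$, by additivity of the $R$-transform. A Stieltjes transform is analytic to the right of the support and singular at its right edge. So this edge is $r_N$.
\end{proof}

We have thus obtained the first of the identities
\begin{equation}\label{eq:free}
G_{\mu_N}(y)=t_1(y),\qquad \int\log(y-\lambda)\,\mu_N(\dd\lambda)=\phi_y(t_1(y))\qquad(y>r_N).
\end{equation}
In the second one, both sides have derivative $t_1(y)$ and equal $\log y+o(1)$ at infinity.

Since $\Delta+\Delta'=s_1-s_2$, it is convenient to introduce
\[
\omega=\frac{\Delta}{s_1-s_2}=t_1t_2\ell,\qquad\omega'=1-\omega,\qquad \nu=\frac{\omega'}{\omega},\qquad \sigma^2=\frac{\tau}{T^2}=\ell\omega'=\ell'\omega .
\]

\begin{lemma}\label{lem:bounds}
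Under Assumption \ref{hyp}, the following estimates and their primed versions hold:
\begin{gather*}
s_1\asymp s_*-s_2\asymp\Delta\asymp z_1-a_1\asymp\omega\asymp1-q_1\asymp|\dot F(s_k)|\asymp1,\qquad T\asymp\tau\asymp t_2,\qquad \ell\asymp\sigma^2\asymp s_2,\\
\alpha_1\le C,\qquad c\le\alpha_2\le N,\qquad q_2-1\asymp(1+\alpha_2)(1+\alpha_2'),\qquad I_N(x)\ge c.
\end{gather*}
\end{lemma}

\begin{proof}
From $F(s)\ge s-2M$ we get $s_1\le4M$. The Lipschitz bound gives $|s_k-s_*|\ge\eps$, and convexity gives $\dot F(s_1)\ge\eps/4M$ and $\dot F(s_2)\le-\eps/4M$. As $\dot F\le\dot z$, we have $z_1-z(s_*)\ge\eps$ and $1+\alpha_1\le4M/\eps$. The numbers $1+\xi_{2,i}$ are positive with sum $N$, so $\alpha_2\le N$. Finally $x-F\ge\eps/2$ on $[s_*,s_*+\eps/2]$, so $I_N(x)\ge c$. The other estimates follow from \eqref{eq:Fdot} and the definitions.
\end{proof}

Note that $s_2$ is not bounded below, since $x$ may approach $a_1+b_1$ arbitrarily fast.

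\section{Large deviation upper bound and the top eigenvector}\label{sec:up}

We use two classical facts. First, a function $\varphi$ on $SO(N)$ or $U(N)$ which is $1$-Lipschitz for the Hilbert--Schmidt norm satisfies
\begin{equation}\label{eq:conc}
\PP(|\varphi-\EE\varphi|>u)\le2\e^{-cNu^2},
\end{equation}
see \cite[Theorem 5.17]{Me19}. Right multiplication by a diagonal reflection exchanges the two components of $O(N)$ and preserves $H$, so \eqref{eq:conc} also holds on $O(N)$ for functions of $H$. If $f$ is $1$-Lipschitz, then $U\mapsto f(H)$ is $2M$-Lipschitz and $U\mapsto\Tr f(H)$ is $2M\sqrt N$-Lipschitz. Second, $\dd(\EE\hat\mu_H,\mu_N)\to0$. This is asymptotic freeness \cite{Vo91}, \cite[Section 5.4]{AGZ}, applied along subsequences on which $\hat\mu_A$ and $\hat\mu_B$ converge.

The next lemma is a version of the upper bound of \cite{GM20} which is uniform in the tilt.

\begin{lemma}\label{lem:tilt}
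Uniformly in $\|A\|,\|B\|\le M$, $x\ge r_N+\eps$ and $t\ge t_1+\eps$,
\[
\PP(\lm>x)\le t^{-\kappa}\exp\big(-n[\phi(t)-\phi(t_1)]+o(N)\big).
\]
\end{lemma}

\begin{proof}
We may assume $x\le2M$, so that $1/4M\le t_1\le1/\eps$. Let $\dd v$ be the uniform probability on the unit sphere and $\cI(X)=\int\e^{nt\langle v,Xv\rangle}\dd v$. Then $\EE\,\cI(H)=\cI(A)\cI(B)$. For a matrix $S>0$, polar coordinates show that the image of $\dd v$ under $v\mapsto S^{-1/2}v/\|S^{-1/2}v\|$ is
\begin{equation}\label{eq:ACG}
(\det S)^\kappa\,\langle v,Sv\rangle^{-n}\,\dd v .
\end{equation}
Apply the inequality $\e^{-u}\le(\e u)^{-1}$ to $u=t\langle v,(K_A(t)-A)v\rangle$, use that \eqref{eq:ACG} has mass one, and do the same for $B$. This gives
\begin{equation}\label{eq:annealed}
\EE\,\cI(H)\le\exp n\big[tx-1-\log t-\phi(t)\big].
\end{equation}

Suppose that the eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ of $H$ satisfy $\lambda_1>x$. Let $y_i\ge x-\lambda_i$, $i\ge2$, be positive numbers with $\frac1N\sum1/y_i\le(1-c)t$. The squared moduli $d_i$ of the coordinates of $v$ in an eigenbasis are Dirichlet with parameter $\kappa$, and $\langle v,Hv\rangle\ge x-\sum_{i\ge2}y_id_i$. Bounding $d_1^{\kappa-1}$ below by $1$ in the Dirichlet density, we find
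\[
\cI(H)\ge\e^{ntx}\frac{\Gamma(n)}{\Gamma(\kappa)}\prod_{i\ge2}(nty_i)^{-\kappa}\;\PP\Big(\sum_{i\ge2}\frac{\gamma_i}{y_i}<nt\Big).
\]
The last probability is at least $c$ by Markov's inequality. Hence
\begin{equation}\label{eq:quenched}
\cI(H)\ge t^\kappa\exp n\Big[tx-1-\log t-\frac1N\sum_{i\ge2}\log y_i-o(1)\Big].
\end{equation}

Let $\psi(\lambda)=\max(x-\lambda,\eps)$ and fix a small $\eta>0$. Let $\mathsf B$ be the event that the integrals of $1/\psi$, or those of $\log\psi$, against $\hat\mu_H$ and $\mu_N$ differ by more than $\eta$. Off $\mathsf B$, \eqref{eq:free} allows the choice $y_i=\psi(\lambda_i)$, for which $\frac1N\sum\log y_i\le\phi(t_1)+2\eta$. Markov's inequality with \eqref{eq:annealed} and \eqref{eq:quenched} then gives the claimed bound for $\PP(\lm>x,\mathsf B^c)$, up to a factor $\e^{2n\eta}$.

On $\mathsf B$ we choose $y_i=8M$, which loses a factor $\e^{CN}$. It therefore suffices to show that $\EE[\cI(H)1_{\mathsf B}]\le\e^{-c_\eta N^2}\EE\,\cI(H)$. For fixed $v$, $\langle v,Hv\rangle$ is a function of $U^*v$. Given $U^*v=v'$, the matrix $U$ has the law of $U_0R$, where $U_0$ is Haar and $R$ is an isometry which sends $v'$ to $U_0^*v$ and is the identity on the orthogonal complement of these two vectors. This finite rank change moves $\hat\mu_H$ by $O(1/N)$. So $\PP(\mathsf B\mid U^*v)\le\e^{-c_\eta N^2}$ by \eqref{eq:conc}, and we integrate over $v$.
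\end{proof}

Taking $t=t_2$, after decreasing $\eps$ if necessary, gives the first part of Proposition \ref{prop:up}. Since $I_N\ge c$, and since the event is empty if $r_N+\eps\ge a_1+b_1$, we also get for large $N$
\begin{equation}\label{eq:typical}
\PP(\lm>r_N+\eps)\le\e^{-cN}.
\end{equation}

\begin{proof}[End of the proof of Proposition \ref{prop:up}]
The unit ball of bounded Lipschitz functions on $[-M,M]$ is compact and contains $\pm1$, and $A$ and $B$ play symmetric roles. By a union bound over a finite net, it is enough to treat the event that $\lm>x$ and a top eigenvector satisfies $\vartheta_v(f)\ge\hat\mu_A(f)+\delta$, for a given $f$ with $|f|\le1$ and $\delta\le1$. For small $h>0$, set
\[
A_h=A+h(z_1-A)(z_2-A)f(A),\qquad x_h=x+h\ell\big(\hat\mu_A(f)+\delta\big).
\]
On this event, $\langle v,(A_h+UBU^*)v\rangle>x_h$.

Let $F_h$, $\phi_h$ and $t_{1,h}$ refer to $(A_h,B,x_h)$. We have $F_h-F=O(h)$ and $x_h-x=O(h)$, so $x_h\ge F_h(s_*)+\eps/2$. Hence $t_{1,h}$ minimizes $\phi_h$ on $(0,1/s_*]$, an interval which contains $t_1$, and $t_2\ge1/s_*+c$. By Lemma \ref{lem:tilt}, the probability of the event is at most
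\[
t_2^{-\kappa}\exp\big(-n[\phi_h(t_2)-\phi_h(t_1)]+o(N)\big).
\]
Testing the maximum that defines $\phi_h(t_2)$ at $(z_2,z_2')$ gives
\[
\phi_h(t_2)\ge\phi(t_2)+t_2(x_h-x)-h\int(z_1-a)f(a)\,\hat\mu_A(\dd a)-Ch^2 .
\]
The function $L_{A_h}(z)-t_1z$ is uniformly concave on bounded sets and has derivative $O(h)$ at $z_1$. Its maximum thus exceeds its value at $z_1$ by $O(h^2)$, and
\[
\phi_h(t_1)\le\phi(t_1)+t_1(x_h-x)-h\int(z_2-a)f(a)\,\hat\mu_A(\dd a)+Ch^2 .
\]
As $T\ell=\Delta$, we get $\phi_h(t_2)-\phi_h(t_1)\ge\phi(t_2)-\phi(t_1)+h\Delta\delta-Ch^2$. We conclude by taking $h$ to be a small multiple of $\delta$.
\end{proof}

\section{A Kac--Rice formula}\label{sec:KR}

For a unit vector $v$, write $Av=mv+\varsigma\hat v$, where $\varsigma\ge0$ and $\hat v\perp v$ is a unit vector. Write likewise $Bv'=m'v'+\varsigma'\hat v'$, and put
\[
\Xi(v,v')=(m+m',\ \varsigma^2-\varsigma'^2).
\]
Let $H^{(1)}$ be the compression of $H$ to $v^\perp$. When $\varsigma\varsigma'>0$, set
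\[
D_y(v,v')=\EE\big[\det(y-H^{(1)})^\beta\,1_{H^{(1)}<y}\ \big|\ Uv'=v,\ U\hat v'=-\hat v\big].
\]
For a map $\Theta$ having $0$ as a regular value and a smooth measure $\mu$, we write $\dirac(\Theta)\dd\mu$ for the measure on $\{\Theta=0\}$ given by the coarea formula.

\begin{lemma}\label{lem:KR}
Let $\cO$ be an open set of pairs, invariant under multiplication by unimodular scalars, on which $\varsigma\varsigma'>0$ and $\Xi$ is a submersion. Then $\PP(\lm\in\dd y,\ \mathsf E(\cO))$ has the density
\begin{equation}\label{eq:KR}
\mathsf p(y;\cO)=\frac{\Gamma(\kappa)\Gamma(n-\kappa)}{\Gamma(n)}\int_{\cO}\varsigma^{2+\beta-2n}\,D_y\ \dirac\big(\Xi-(y,0)\big)\,\dd v\,\dd v'.
\end{equation}
\end{lemma}

\begin{proof}
Put $v'=U^*v$. On the set of $(U,v)$ such that $(v,v')\in\cO$, consider the section
\[
\Theta(U,v)=Hv-\langle v,Hv\rangle v=\varsigma\hat v+\varsigma'U\hat v'\in v^\perp .
\]
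It is transversal to zero. Indeed, at a zero, moving $U$ with $v,v'$ fixed produces all the directions tangent to the sphere of $v^\perp$ at $\hat v$. Moving $(v,v')$ while keeping $U\hat v'=-\hat v$ gives $\Theta=(\varsigma-\varsigma')\hat v$, and produces the radial direction. We integrate the function $\det(y-H^{(1)})^\beta1_{H^{(1)}<y}1_{y\in J}$, where $y=\langle v,Hv\rangle$ and $J$ is a Borel set, against $\dirac(\Theta)\dd v\,\dd\PP$ in two ways.

At an eigenvector, the differential of $\Theta(U,\cdot)$ along $v^\perp$ is $H^{(1)}-y$, with real Jacobian $|\det(y-H^{(1)})|^\beta$. By Sard's theorem, for almost every $U$ it is invertible at all the zeros under consideration, so the corresponding eigenvalues are simple. Integrating first in $v$ thus gives $\PP(\lm\in J,\mathsf E(\cO))\,|S^{\beta-1}|/|S^{\beta N-1}|$.

For fixed $v$, the vector $v'$ is uniform, and given $v'$ the vector $U\hat v'$ is uniform on the sphere of $v^\perp\simeq\R^d$, where $d=\beta(N-1)$. In polar coordinates, averaging $\dirac(\Theta)$ over $U\hat v'$ forces $U\hat v'=-\hat v$ and leaves the factor $2\varsigma^{2-d}\dirac(\varsigma^2-\varsigma'^2)/|S^{d-1}|$. Since $|S^{k-1}|=2\pi^{k/2}/\Gamma(k/2)$, we obtain \eqref{eq:KR}.
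\end{proof}

We now change the measure so that $\cO_\delta$ becomes likely. Let $Q=(z_1-A)(z_2-A)$ and $\ell_v=\langle v,Qv\rangle$. Let $\QQ$ be the product of the laws \eqref{eq:ACG} for $S=Q$ and $S=Q'$. Under $\QQ$, the weights $d_i=Q_{ii}|v_i|^2/\ell_v$ and $d'_i$ form two independent Dirichlet vectors with parameter $\kappa$. Set
\[
u_k=\sum_id_i\xi_{k,i},\qquad u=(u_1,u_2,u_1',u_2').
\]
The definitions give
\begin{equation}\label{eq:coord}
\begin{gathered}
z_2-m=t_1(1+u_1)\ell_v,\qquad z_1-m=t_2(1+u_2)\ell_v,\\
\frac{\ell}{\ell_v}=1+\frac{t_2u_2-t_1u_1}{T},\qquad \varsigma^2=\ell_v-(z_1-m)(z_2-m).
\end{gathered}
\end{equation}
For $\theta\in\R^2$, let $\Psi_\theta$ be the map which multiplies $v_i$ by $\e^{\theta_1\xi_{1,i}/2}$ and $v_i'$ by $\e^{\theta_2\xi'_{1,i}/2}$, and then normalizes both vectors. This is an action of $\R^2$. As the $\xi_{1,i}$ are bounded, $\Psi_\theta\cO_\delta\subset\cO_{\delta+C|\theta|}$ for $\delta,|\theta|\le1$.

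\begin{lemma}\label{lem:coord}
For small $\delta$, the following hold on $\cO_\delta$.
\begin{enumerate}
\item[(i)] $|u|\le C\delta$, and $\varsigma^2$ and $\varsigma'^2$ are both $\sigma^2(1+O(\delta))$.
\item[(ii)] $\Xi-(x,0)=\mathsf L\,Z(u)$, where $\mathsf L$ is a constant matrix with determinant $\sigma^2/T$, the second derivatives of $Z$ are bounded by $C$, and
\[
Z(u)=Z^0(u)+O(|u|^2),\qquad Z^0(u)=(u_2-\nu u_1',\ u_2'-u_1/\nu).
\]
\item[(iii)] $\partial_\theta(Z\circ\Psi_\theta)|_{\theta=0}=\mathsf J+O(\delta)$, where $\mathsf J$ is constant, $\|\mathsf J\|\le C$ and $\det\mathsf J=1-q_1$.
\end{enumerate}
In particular Lemma \ref{lem:KR} applies to $\cO_\delta$.
\end{lemma}

\begin{proof}
We have $\vartheta_v=(\ell_v/\ell)\sum d_i\delta_{a_i}$. Hence $\ell_v/\ell=1+O(\delta)$ and $u_1=O(\delta)$, and $u_2=O(\delta)$ follows from \eqref{eq:coord}. By \eqref{eq:coord} and Lemma \ref{lem:bounds}, $(z_2-m)/s_2$ and $\varsigma^2/s_2$ are functions of $(u_1,u_2)$ with bounded first and second derivatives near $0$. Their expansions are
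\begin{align*}
m&=z_2-t_1\ell+\frac\omega T(u_2-u_1)+O(s_2|u|^2),\\
\varsigma^2&=\sigma^2+\frac\ell T\big[(\omega t_1-\omega't_2)u_2+(\omega't_1-\omega t_2)u_1\big]+O(s_2|u|^2).
\end{align*}
This proves (i). Since $t_1(\ell+\ell')=s_2$, it also proves (ii) with
\[
\mathsf L=\frac1T\begin{pmatrix}\omega&\omega'\\ \ell(\omega t_1-\omega't_2)&\ell'(\omega t_2-\omega't_1)\end{pmatrix},
\]
a matrix with entries $O(s_2)$ and determinant $\sigma^2/T\asymp s_2^2$. Finally,
\[
\partial_{\theta_1}u_k=\sum_id_i(1+\xi_{1,i})(1+\xi_{k,i})-(1+u_1)(1+u_k).
\]
The sum equals $1+\alpha_1+O(\delta)$ for $k=1$, and $s_1s_2/\ell_v=1+\nu+O(\delta)$ for $k=2$. This gives (iii) with $\mathsf J=\left(\begin{smallmatrix}\nu&-\nu\alpha_1'\\-\alpha_1/\nu&1/\nu\end{smallmatrix}\right)$.
\end{proof}

On $\{Z=0\}$, the numbers $P_k=z_k-m$ and $P_k'=z_k'-m'$ add up to $s_k$. There we have $\ell_v=P_1P_2+\varsigma^2$ and $\ell_vu_1=P_1'P_2-\varsigma^2$, with the symmetric formulas for $v'$. Expanding gives
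\[
\ell_v\,\ell'_{v'}\,(1-u_1u_1')=s_1s_2\,\varsigma^2 .
\]
By \eqref{eq:ACG} and \eqref{eq:phi}, formula \eqref{eq:KR} therefore becomes
\begin{equation}\label{eq:KR2}
\mathsf p(x;\cO_\delta)=\frac{\Gamma(\kappa)\Gamma(n-\kappa)}{\Gamma(n)}\,\frac T{\sigma^2}\,\e^{-n(\phi(t_1)+\phi(t_2))}\int_{\cO_\delta}\frac{\varsigma^{2+\beta}D_x}{(1-u_1u_1')^n}\,\dirac(Z)\,\dd\QQ .
\end{equation}

\section{Asymptotics of the determinant}\label{sec:det}

\begin{lemma}\label{lem:mom}
Let $X,X'$ be self-adjoint matrices of size $N$, real if $\beta=1$, with bounded norms and bounded traces. Suppose that $\frac1N\Tr X^2\to\alpha$ and $\frac1N\Tr X'^2\to\alpha'$, with $q=\alpha\alpha'<1$. Then
\[
\EE\det(1-XUX'U^*)^\beta\longrightarrow(1-q)^{1-3\kappa}.
\]
\end{lemma}

\begin{proof}
Write $\det(1+\zeta X)=\sum_ke_k\zeta^k$. As $\det(1+\zeta X/\sqrt N)\to\e^{-\alpha\zeta^2/2}$ locally uniformly, $N^{-k/2}e_k$ tends to $(-\alpha/2)^j/j!$ if $k=2j$, and to $0$ if $k$ is odd. For any $\bar\alpha>\alpha$ and large $N$, the arithmetic--geometric mean inequality gives $|\det(1+\zeta X)|^2\le C(1+\bar\alpha|\zeta|^2)^N$ on $\mathbb C$. Cauchy's estimate on the circle $\bar\alpha|\zeta|^2=k/(N-k)$ and Stirling's formula then yield
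\begin{equation}\label{eq:ek}
e_k^2\le C\sqrt{k+1}\;\bar\alpha^k\binom Nk .
\end{equation}
We take $\bar\alpha\bar\alpha'<1$, and put $c_j=\binom{2j}j(q/4)^j$.

For $\beta=1$, the Cauchy--Binet formula gives the finite free convolution identity \cite{MSS22}
\[
\EE\det(1-XUX'U^*)=\sum_k(-1)^k\binom Nk^{-1}e_ke_k'.
\]
By \eqref{eq:ek} and dominated convergence, this tends to $\sum c_j=(1-q)^{-1/2}$.

For $\beta=2$, let $S_{k,l}=e_ke_l-e_{k+1}e_{l-1}$ be the Schur polynomial of the diagram with two columns of lengths $k\ge l$. The dual Cauchy identity reads $\det(1-W)^2=\sum_{k\ge l}(-1)^{k+l}(k-l+1)S_{k,l}(W)$. Schur's lemma gives $\EE S_{k,l}(XUX'U^*)=S_{k,l}(X)S_{k,l}(X')/S_{k,l}(\mathrm{Id})$. Evaluating $S_{k,l}(\mathrm{Id})$, we get
\[
\EE\det(1-XUX'U^*)^2=\sum_{N\ge k\ge l\ge0}(-1)^{k+l}\frac{(k+1)(N-l+1)}{N+1}\,\frac{S_{k,l}(X)S_{k,l}(X')}{\binom Nk\binom Nl}.
\]
Since $\binom N{k+1}\binom N{l-1}\le\binom Nk\binom Nl$, \eqref{eq:ek} again provides domination. The term $(k,l)=(2i,2j)$, $i\ge j$, tends to $(2i+1)c_ic_j$. The term $(2i-1,2j+1)$, $i>j$, tends to $(2j+1)c_ic_j$. The others tend to $0$. The limit is $\sum_i(2i+1)c_i\cdot\sum_jc_j=(1-q)^{-2}$.
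\end{proof}

\begin{lemma}\label{lem:D}
For small $\delta$, uniformly on $\cO_\delta$,
\[
D_x=\big(1+O(\delta)+o(1)\big)\,\e^{2n\phi(t_1)}(T\sigma^2)^{-\beta}(1-q_1)^{1-\kappa}.
\]
\end{lemma}

\begin{proof}
Fix a sequence of pairs in $\cO_\delta$. Let $A^{(1)}$ and $A^{(2)}$ be the compressions of $A$ to $v^\perp$ and to $\{v,\hat v\}^\perp$, and define $B^{(1)},B^{(2)}$ likewise. Under the conditioning that defines $D_x$,
\[
A^{(1)}=\begin{pmatrix}\mathsf a&\mathsf e^*\\ \mathsf e&A^{(2)}\end{pmatrix},\qquad
H^{(1)}=\begin{pmatrix}\mathsf a+\mathsf a'&(\mathsf e-V\mathsf e')^*\\ \mathsf e-V\mathsf e'&H^{(2)}\end{pmatrix},\qquad H^{(2)}=A^{(2)}+VB^{(2)}V^*,
\]
where $V$ is Haar of size $N-2$. We may take $A^{(2)}$ and $B^{(2)}$ diagonal.

\emph{Step 1: the block $H^{(2)}$.} Let $X=s_1(z_1-A^{(2)})^{-1}-1$. We use the factorization behind Haagerup's approach to the $R$-transform \cite{Ha97}:
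\[
s_1(x-H^{(2)})=(z_1-A^{(2)})\,(1-XVX'V^*)\,V(z_1'-B^{(2)})V^* .
\]
By interlacing, $\|X\|$, $\Tr X$ and $\Tr X^2-N\alpha_1$ are bounded. Lemma \ref{lem:mom} gives
\begin{equation}\label{eq:block}
\EE\det(x-H^{(2)})^\beta\sim\mathcal D^\beta(1-q_1)^{1-3\kappa},\qquad\mathcal D=s_1^{2-N}\det(z_1-A^{(2)})\det(z_1'-B^{(2)}).
\end{equation}

Interlacing also gives $G_{A^{(2)}}\le\frac N{N-2}G_A$ on $(a_1,\infty)$, so the edge associated with $(A^{(2)},B^{(2)})$ is at most $r_N+O(1/N)$. By \eqref{eq:typical}, the event $\Omega=\{H^{(2)}\le x-\eps/2\}$ has probability tending to one. Let $\mathcal W=\mathcal D^{-1}\prod_i\max(|x-\lambda_i(H^{(2)})|,\eps/2)$. Then $|\det(x-H^{(2)})|\le\mathcal D\mathcal W$, and $\det(x-H^{(2)})=\mathcal D\mathcal W$ on $\Omega$. By \eqref{eq:conc}, $\log\mathcal W-\EE\log\mathcal W$ is uniformly sub-Gaussian, so events of vanishing probability contribute a vanishing fraction of $\EE\mathcal W^\beta$. With \eqref{eq:block}, it follows that
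\begin{equation}\label{eq:UI}
\EE\mathcal W^\beta\sim(1-q_1)^{1-3\kappa},\qquad \EE\mathcal W^{2\beta}\le C.
\end{equation}
The adjugate of $x-H^{(2)}$ has norm at most $C\mathcal D\mathcal W$. Hence $|\det(x-H^{(1)})|\le C\mathcal D\mathcal W$, and the same bound holds for bounded rank one perturbations of $x-H^{(2)}$.

\emph{Step 2: the Schur complement.} Let $\mathcal R$ be the function $1/\max(x-\cdot,\eps/2)$ of $H^{(2)}$, which is the resolvent on $\Omega$. By \eqref{eq:conc}, each of
\[
\langle\mathsf e,\mathcal R\mathsf e\rangle,\qquad\langle V\mathsf e',\mathcal RV\mathsf e'\rangle,\qquad\langle\mathsf e,\mathcal RV\mathsf e'\rangle
\]
differs from its mean by $o(1)$ in probability. For $\beta=1$, the means on the two components of the group differ by $O(N^{-1/2})$, as one sees by reflecting the coordinate on which $\mathsf e'$ is smallest in modulus.

The third mean vanishes by the symmetry $V\to-V$. To find the first, apply \eqref{eq:block} with $A^{(2)}-\mathsf e\mathsf e^*$ in place of $A^{(2)}$. This multiplies $\mathcal D$ by $1+\langle\mathsf e,(z_1-A^{(2)})^{-1}\mathsf e\rangle$, and on $\Omega$ it multiplies the determinant by $1+\langle\mathsf e,\mathcal R\mathsf e\rangle$. In view of \eqref{eq:UI}, the first mean is $\langle\mathsf e,(z_1-A^{(2)})^{-1}\mathsf e\rangle+o(1)$. The second is found in the same way. Set
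\[
g=\frac{\det(z_1-A^{(1)})}{\det(z_1-A)},\qquad h=\frac{\det(z_1-A^{(2)})}{\det(z_1-A)},
\]
which are $\asymp1$ by interlacing. We have shown that the Schur complement of $x-H^{(2)}$ in $x-H^{(1)}$ is $\mathsf S+o(1)$ in probability, where
\[
\mathsf S=\frac gh+\frac{g'}{h'}-s_1,\qquad \mathcal D\,\mathsf S=\e^{N\phi(t_1)}s_1^2\,(gh'+g'h-s_1hh').
\]

\emph{Step 3: the value of $\mathsf S$.} We have $g=\langle v,(z_1-A)^{-1}v\rangle$ and $\varsigma^2h=(z_1-m)g-1$. In terms of $\vartheta_k=\int(z_1-a)^{-k}\vartheta_v(\dd a)$, this reads
\[
g=\frac{1-\ell\vartheta_2}\Delta,\qquad h=\frac{\vartheta_1-\vartheta_2(\Delta+\ell\vartheta_1)}{\Delta\big(\vartheta_0-\vartheta_1(\Delta+\ell\vartheta_1)\big)}.
\]
On $\cO_\delta$, $(\vartheta_0,\vartheta_1,\vartheta_2)=(1,t_1,t_1^2(1+\alpha_1))+O(\delta)$, and the last denominator is $T\sigma^2+O(\delta)$, where $T\sigma^2=\omega\omega'(s_1-s_2)\asymp1$. With $j=\omega'-\omega\alpha_1$ and $j'=\omega-\omega'\alpha_1'$, we get
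\[
g=\frac{t_1}\omega\Big(1+\frac{t_1j}T\Big)+O(\delta),\qquad h=\frac{t_1j}{T\sigma^2}+O(\delta).
\]
Therefore
\[
s_1^2(gh'+g'h-s_1hh')=\frac{\omega j+\omega'j'-jj'}{\omega\omega'\,T\sigma^2}+O(\delta)=\frac{1-q_1}{T\sigma^2}+O(\delta).
\]
In particular $\mathsf S\ge c$, so $H^{(1)}<x$ with probability tending to one. By \eqref{eq:UI}, $D_x\sim(\mathcal D\mathsf S)^\beta(1-q_1)^{1-3\kappa}$, which is the claim.
\end{proof}

\section{A local limit theorem}\label{sec:llt}

It remains to evaluate $\mathcal E_\delta=\int_{\cO_\delta}(1-u_1u_1')^{-n}\dirac(Z)\,\dd\QQ$. A few weights $\xi_{2,i}$ may dominate the others, and the law of $(u_1,u_2)$ may be singular, so a Gaussian local limit theorem does not apply. We start with a one-dimensional estimate.

\begin{lemma}\label{lem:gamma}
There are absolute constants $c_0,C_0>0$ such that, for every finite nonnegative sequence $p$ with $\|p\|_2=1$, the density of $W_p$ and its derivative are bounded by $C_0$ on $[-c_0,c_0]$. Hence $\PP(|W_p|\le R)\le CR$ for all $R>0$.
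\end{lemma}

\begin{proof}
Note that $\sum p_i\ge1$. For $y>-\sqrt\kappa\sum p_i$, Laplace inversion expresses the density at $y$ as
\[
\frac{\sqrt\kappa}{2\pi\mathrm i}\int\e^{\sqrt\kappa\,y\zeta}\prod_i\Big(\frac{\e^{p_i\zeta}}{1+p_i\zeta}\Big)^\kappa\dd\zeta .
\]
By Jordan's lemma, the contour may be taken to be the two rays $\zeta=r\e^{\pm2\pi\mathrm i/3}$. On them, $\log|\e^\zeta/(1+\zeta)|$ has derivative $-\frac{r+r^2}{2(1-r+r^2)}$ in $r$, so it is at most $-c\min(r,r^2)$. As $p_i\ge p_i^2$, the product is bounded by $\e^{-c\kappa\min(r,r^2)}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:llt}
Along a regular sequence, $\chi$ is well defined and positive, and for small $\delta$,
\[
\mathcal E_\delta=\big(1+O(\delta)+o(1)\big)\frac{n\,\chi}{2\pi\sqrt{(1-q_1)(q_2-1)}}.
\]
\end{lemma}

\begin{proof}
We may assume that $\alpha_1,\alpha_1',\nu$ converge, and that $\alpha_2,\alpha_2'$ converge in $(0,\infty]$. In limiting expressions, the same letters denote the limits. Put $w=\sqrt n\,u$ and $\mathsf w=1+|w_1|+|w_1'|$.

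\emph{Step 1: removing the Dirac mass.} Fix $\eta\in(0,1)$ and let $\Sigma=\cO_\delta\cap\{Z=0\}$. By Lemma \ref{lem:coord}(iii), for each $\mathbf v\in\cO_\delta$ the map $\theta\mapsto\zeta=Z(\Psi_\theta\mathbf v)$ is a diffeomorphism on $\{|\theta|<2\delta\}$, with differential $\mathsf J+O(\delta)$. Consequently $(\mathbf v,\theta)\mapsto\Psi_\theta\mathbf v$ is injective on $\Sigma\times\{|\theta|<\delta\}$. For large $N$, the image of the part where $\sqrt n|\zeta|\le\eta$ lies between $\cO_{\delta/2}\cap\{\sqrt n|Z|\le\eta\}$ and $\cO_{2\delta}\cap\{\sqrt n|Z|\le\eta\}$.

By \eqref{eq:ACG} and $\sum\xi_{1,i}=0$, the Jacobian of $\Psi_\theta$ with respect to $\QQ$ is
\[
R_\theta=\Big(\sum_id_i\e^{\theta_1\xi_{1,i}}\Big)^{-n}\Big(\sum_id_i'\e^{\theta_2\xi'_{1,i}}\Big)^{-n}.
\]
In the coordinates $(\mathbf v,\zeta)$, the measure $\QQ$ is thus $(1+O(\delta))R_\theta(\mathbf v)$ times the product of $\dirac(Z)\dd\QQ$ and $\dd\zeta$. As $|\theta|\le C\eta/\sqrt n$, both $\log R_\theta$ and the variation of $n\log(1-u_1u_1')$ along the orbit are $O(\eta\mathsf w)$. Therefore
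\begin{equation}\label{eq:sandwich}
(1-C\delta)\,\mathcal E^-\le\frac{\mathcal E_\delta}n\le(1+C\delta)\,\mathcal E^+,\qquad
\mathcal E^\pm=\frac1{\pi\eta^2}\int_{\cO_{2^{\pm1}\delta}}\frac{\e^{\pm C\eta\mathsf w}\,1_{\sqrt n|Z|\le\eta}}{(1-u_1u_1')^n}\,\dd\QQ .
\end{equation}

\emph{Step 2: a tail bound.} Choose a constant $c_1>0$ such that $\bar\alpha=\alpha_1+c_1$ and $\bar\alpha'=\alpha_1'+c_1$ satisfy $\bar\alpha\bar\alpha'\le1-c_1$. We claim that, for $0\le b\le R$ and $1\le R\le c\sqrt n$,
\begin{equation}\label{eq:tail}
\sqrt{\alpha_2}\;\QQ\big(|w_1|\ge b,\ |w_2|\le R\big)\le CR\,\e^{-b^2/2\bar\alpha}.
\end{equation}
Write $d_i=\gamma_i/S$, where $S=\sum\gamma_i$ is independent of $d$, and let $X_k=n^{-1/2}\sum\xi_{k,i}\gamma_i=w_kS/n$. We have $|S/n-1|\le n^{-1/3}$ outside an event whose probability is smaller than any power of $1/N$.

For real $\theta$ with $|\theta|\le c\sqrt n$, $\log\EE\e^{\theta X_1}=\alpha_1\theta^2/2+O(|\theta|^3/\sqrt n)$. Under the law $\PP^\theta$ tilted by $\e^{\theta X_1}$, each $\gamma_i$ is multiplied by $(1-\theta\xi_{1,i}/\sqrt n)^{-1}\in[1/2,2]$. Since $\sum|\xi_{2,i}|\le2N$, the mean of $X_2$ becomes $O(|\theta|)$. Since $\xi_{2,i}>-1$, the terms with $\xi_{2,i}<0$ have total variance $O(1)$. If $\alpha_2\ge2$, the other terms have total variance $\asymp\alpha_2$. Conditioning on the former terms and applying Lemma \ref{lem:gamma} to the latter gives
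\[
\PP^\theta(|X_2|\le2R)\le C(R+|\theta|)/\sqrt{\alpha_2},
\]
a bound which is trivial if $\alpha_2<2$. The exponential Chebyshev inequality with $\theta=\pm b/\bar\alpha$ now proves \eqref{eq:tail}.

On the domain of integration in \eqref{eq:sandwich}, Lemma \ref{lem:coord} gives $|w|\le C\delta\sqrt n$ and $|w_2|+|w_2'|\le C\mathsf w$. By \eqref{eq:tail} and independence, the cell $|w_1|\in[b,b+1)$, $|w_1'|\in[b',b'+1)$ contributes to $\eta^2\sqrt{q_2}\,\mathcal E^\pm$ at most
\[
C\exp\Big((1+C\delta^2)bb'-\frac{b^2}{2\bar\alpha}-\frac{b'^2}{2\bar\alpha'}+C(b+b')\Big).
\]
This is summable over the integers $b,b'\ge0$ when $\delta$ is small, so only bounded $w$ matter. For bounded $w$ we may drop the restriction to $\cO_{2^{\pm1}\delta}$. Indeed $\ell_v/\ell\to1$ by \eqref{eq:coord}, the event $\dd(\sum d_i\delta_{a_i},\hat\mu_A)>\delta/4$ has exponentially small probability, and $\sqrt{q_2}\le N$.

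\emph{Step 3: vague limits.} We show that $\sqrt{\alpha_2}$ times the law of $(w_1,w_2)$ has a vague limit $\mathsf M$. It is equivalent to consider $(X_1,X_2)$. The weights $\xi_{2,i}/\sqrt{N\alpha_2}$ are nonincreasing in $i$, so those with $i>k$ are at most $k^{-1/2}+CN^{-1/2}$ in modulus. We may thus separate the first $k$ terms, apply Lindeberg's theorem to the others, and let $k\to\infty$ slowly.

If $\alpha_2$ has a finite limit, this shows that $\mathsf M$ is $\sqrt{\alpha_2}$ times the law of $(Y_1,Y_2+\sqrt{\alpha_2}W_p)$. Here $(Y_1,Y_2)$ is centred Gaussian, independent of $W_p$, and
\[
\EE Y_1^2=\alpha_1,\qquad\EE Y_1Y_2=\nu,\qquad\EE Y_2^2=\alpha_2(1-\|p\|_2^2),
\]
because $\frac1N\sum\xi_{1,i}\xi_{2,i}=s_1s_2T/\Delta-1=\nu$. In particular $\alpha_1\EE Y_2^2\ge\nu^2$.

If $\alpha_2\to\infty$, fix $\theta$ and use the decomposition of Step 2. Under $\PP^\theta$, the centred sum of the terms with $\xi_{2,i}\ge0$, divided by $\sqrt{\alpha_2}$, converges in law to $Y+W_p$. By Lemma \ref{lem:gamma} and the Arzel\`a--Ascoli theorem, its density converges uniformly near $0$ to the density $\mathsf f_p$ of $Y+W_p$. The rest of $X_2$ is bounded in $L^2$. Hence, for every bounded interval $J$,
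\[
\sqrt{\alpha_2}\;\EE\big[\e^{\theta X_1}1_{X_2\in J}\big]\to\e^{\alpha_1\theta^2/2}\,\mathsf f_p(0)\,|J|.
\]
So $\mathsf M$ is the product of the law of $Y_1\sim\mathcal N(0,\alpha_1)$ and of $\mathsf f_p(0)$ times Lebesgue measure.

In both cases $\mathsf f_p$ is continuous at $0$, and $\mathsf f_p(0)>0$. The positivity is clear if $\|p\|_2<1$. Otherwise $p_1>0$. The first term of $W_p$ then has a positive continuous density on $(-p_1\sqrt\kappa,\infty)$, and the sum of the others is nonpositive with positive probability.

\emph{Step 4: a Gaussian computation.} Let $\mathsf N=\e^{w_1w_1'}\,\mathsf M\otimes\mathsf M'$. We claim that the image of $\mathsf N$ under $Z^0$ has a bounded continuous density, equal to $(1-q_1)^{-1/2}\mathsf f(0,0)$ at the origin.

We have $\EE\e^{Y_1Y_1'}=(1-q_1)^{-1/2}$. Under the normalized tilted expectation $\widetilde\EE$, the variables $Y_k,Y_k'$ remain centred and jointly Gaussian. Suppose first that $\alpha_2$ and $\alpha_2'$ are finite. For any linear form $\Lambda$ in these variables, Gaussian integration by parts gives
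\[
\widetilde\EE[(Y_2-\nu Y_1')\Lambda]=\EE[Y_2\Lambda],\qquad\widetilde\EE[(Y_2'-Y_1/\nu)\Lambda]=\EE[Y_2'\Lambda].
\]
So the Gaussian part of $Z^0$ has variances $\EE Y_2^2$ and $\EE Y_2'^2$, and covariance $-1$. It is nondegenerate, since the product of the variances is at least $1/q_1>1$. Dividing the two coordinates of $Z^0$ by $\sqrt{\alpha_2}$ and $\sqrt{\alpha_2'}$ produces the vector in \eqref{def:chi}, and the claim follows.

If $\alpha_2=\infty$, integrating first in $w_2$ gives the factor $\mathsf f_p(0)$. The second coordinate then gives $\mathsf f_{p'}(0)$: in the same way if $\alpha_2'=\infty$, and by the second identity above otherwise. Here $\varrho=0$, so $\mathsf f(0,0)=\mathsf f_p(0)\mathsf f_{p'}(0)$. The case $\alpha'_2=\infty$ is symmetric. This proves the claim, and shows that $\chi$ is well defined and positive.

By Steps 2 and 3,
\[
\sqrt{q_2}\,\mathcal E^\pm\to\frac1{\pi\eta^2}\int\e^{\pm C\eta\mathsf w}\,1_{|Z^0(w)|\le\eta}\,\dd\mathsf N .
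\]
For small $c$ we have $|\e^{\pm C\eta\mathsf w}-1|=O(\eta)\,\e^{c(w_1^2+w_1'^2)}$. The image of $\e^{c(w_1^2+w_1'^2)}\mathsf N$ under $Z^0$ still has a bounded density, because this is an equivalent Gaussian change of measure. Both limits therefore tend to $(1-q_1)^{-1/2}\mathsf f(0,0)$ as $\eta\to0$. We conclude by \eqref{eq:sandwich} and $q_2(1-\varrho^2)\sim q_2-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dens}]
Insert Lemmas \ref{lem:coord}(i), \ref{lem:D} and \ref{lem:llt} into \eqref{eq:KR2}. Up to a factor $1+O(\delta)+o(1)$, the density $\mathsf p(x;\cO_\delta)$ equals
\[
\Gamma(\kappa)n^{-\kappa}\,T\sigma^\beta\,\e^{-NI_N(x)}\,(T\sigma^2)^{-\beta}(1-q_1)^{1-\kappa}\,\frac{n\chi}{2\pi\sqrt{(1-q_1)(q_2-1)}} .
\]
Since $T^2\sigma^2=\tau$, this is $\chi\,nT\,\Pi_N(x)$.
\end{proof}

\section{Proof of the main theorem and its corollaries}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{theo:main} and Corollary \ref{cor:cond}]
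Consider a regular sequence. Fix a small $\delta$, and then $\eta>0$ much smaller than $\delta$. For $0\le h\le\eta n$, let $y_h=x+h/(nT)$, where $T=T(x)$. By convexity, $a_1+b_1-x\ge|\dot F(s_2)|s_2\ge c/T$, so the levels $y_h$ satisfy Assumption \ref{hyp}.

We first compare the parameters at $x$ and at $y_h$. Since $|\dot F(s_k)|\ge c$, the numbers $s_k$ and $z_k$ move by $O(s_2h/n)$. Thus $T$, $\tau$, $\ell$ and $1-q_1$ are multiplied by $1+O(h/n)$. Moreover $\vartheta_v$ moves by $O(\eta)(1+\vartheta_v(\R))$ in total variation, whence
\begin{equation}\label{eq:incl}
\cO_{\delta/2}(y_h)\subset\cO_\delta(x)\subset\cO_{2\delta}(y_h).
\end{equation}
By \eqref{eq:Fdot} and $s/(z(s)-a_i)\le\sqrt{N(1+\alpha(s))}$, we have $0\le\frac{\dd}{\dd s}\log(z(s)-a_i)\le\sqrt N/s$. So each $1+\xi_{2,i}$ has logarithmic derivative $O(N^{-1/2})$ in $h$. The same then holds for $1+\alpha_2$ and, by Lemma \ref{lem:bounds}, for $\alpha_2$ and $q_2-1$. In particular, for fixed $h$ the sequence $(A,B,y_h)$ is regular, with the same $\chi$. Finally, $\dot I_N(y)=\kappa T(y)$ is increasing in $y$. Altogether, the ratio
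\[
\frac{T(y_h)\,\Pi_N(y_h)}{T(x)\,\Pi_N(x)}
\]
tends to $\e^{-h}$ for fixed $h$, and is at most $\e^{-h/2}$ on $[0,\eta n]$ for large $N$.

Every sequence has a regular subsequence. So Proposition \ref{prop:dens} implies that the ratio $\mathsf p(y;\cO_{2\delta}(y))/(nT(y)\Pi_N(y))$ is bounded for large $N$, uniformly in the admissible levels $y$. The density \eqref{eq:KR} is monotone in $\cO$. By \eqref{eq:incl}, Proposition \ref{prop:dens} and Fatou's lemma in both directions, we get for each fixed $h\ge0$
\[
\PP\big(y_h<\lm\le y_{\eta n},\ \mathsf E(\cO_\delta(x))\big)=\big(1+O(\delta)+o(1)\big)\,\chi\,\e^{-h}\,\Pi_N(x).
\]

We have $I_N(y_{\eta n})\ge I_N(x)+\kappa\eta$, and $t_2$ increases with the level. By Proposition \ref{prop:up}, the rest of the event $\{\lm>y_h\}$ has probability at most $t_2^{-\kappa}\e^{-N(I_N(x)+c_2)}$ for some $c_2>0$ depending on $\delta$ and $\eta$. This is negligible, because $\Pi_N(x)\ge cN^{-2}t_2^{-\kappa}\e^{-NI_N(x)}$ by Lemma \ref{lem:bounds}. Letting $\delta\to0$, we obtain
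\[
\PP(\lm>y_h)\sim\chi\,\e^{-h}\,\Pi_N(x).
\]
The case $h=0$ is the first assertion of the theorem. The uniform bounds follow from it, since a sequence along which the ratio tended to $0$ or $\infty$ would have a regular subsequence. General $h$ gives the exponential limit in Corollary \ref{cor:cond}, and the statement on the eigenvector follows from Proposition \ref{prop:up}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:phases}]
Since $G_A\to G_{\mu_a}$ on $(\rho_a,\infty)$, the value $K_A(t)$ tends to $G_{\mu_a}^{-1}(t)>\rho_a$ if $t<g_a$, and to $\rho_a$ otherwise. So $F$ converges locally uniformly to a convex function $\bar F$, and $r_N\to r_*=\min\bar F$. For $x\in(r_*,\rho_a+\rho_b)$, Assumption \ref{hyp} holds for large $N$, and the quantities $t_k$, $z_k$, $\tau$, $q_1$ and $I_N(x)$ converge.

Put $G=G_{\mu_a\boxplus\mu_b}$. By Lemma \ref{lem:F} and \eqref{eq:free}, $\mathsf r\le r_*$, and for $y>r_*$ we have $t_1(y)\to G(y)$ and $\bar F(1/G(y))=y$. If \textsf{(NoOut)} held with $\mathsf r<r_*$, we would have $G(r_*)<\min(g_a,g_b)$. The last identity would then extend analytically to some $y<r_*$, contradicting $r_*=\min\bar F$. Moreover,
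\[
\lim I_N(x)=\sup_{t\ge G(x)}\kappa\int_{G(x)}^t\big(x-\bar F(1/u)\big)\dd u .
\]
The expression under the supremum is the function $I^\beta(\theta,x)$ of \cite{GM20} at $\theta=\kappa t$, and that function vanishes for smaller $\theta$. So the limit is $I^\beta(x)$.

If $A$ is delocalized, the $\xi_{2,i}$ are bounded, so $\alpha_2$ has a finite positive limit and $p=0$. If $A$ is localized with multiplicity $m$, then $z_2\to\rho_a$, the $\xi_{2,i}$ with $i>m$ are bounded, and $m/(N(z_2-a_1))\to\bar t-g_a$. Hence $\alpha_2\sim N(1-g_a/\bar t)^2/m$, and $p$ consists of $m$ entries equal to $m^{-1/2}$. In that case $W_p$ is a standardized Gamma variable of shape $m\kappa$, and $\varrho=0$. Substituting in \eqref{def:Pi} and \eqref{def:chi} completes the proof.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AGZ} G. W. Anderson, A. Guionnet and O. Zeitouni, \emph{An Introduction to Random Matrices}, Cambridge University Press, 2010.
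\bibitem{Au} T. Austin, Annealed almost periodic entropy, preprint.
\bibitem{BR60} R. R. Bahadur and R. Ranga Rao, On deviations of the sample mean, \emph{Ann. Math. Statist.} 31 (1960).
\bibitem{BBCF17} S. T. Belinschi, H. Bercovici, M. Capitaine and M. F\'evrier, Outliers in the spectrum of large deformed unitarily invariant models, \emph{Ann. Probab.} 45 (2017).
\bibitem{BN12} G. Borot and C. Nadal, Right tail asymptotic expansion of Tracy--Widom beta laws, \emph{Random Matrices Theory Appl.} 1 (2012).
\bibitem{BG24} J. Boursier and A. Guionnet, Large deviations for the smallest eigenvalue of a deformed GOE with an outlier, arXiv:2408.09256.
\bibitem{CM14} B. Collins and C. Male, The strong asymptotic freeness of Haar and deterministic matrices, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 47 (2014).
\bibitem{EKS16} P. Eichelsbacher, T. Kriecherbauer and K. Sch\"uler, Precise deviations results for the maxima of some determinantal point processes: the upper tail, \emph{SIGMA} 12 (2016).
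\bibitem{Fo12} P. J. Forrester, Large deviation eigenvalue density for the soft edge Laguerre and Jacobi $\beta$-ensembles, \emph{J. Phys. A} 45 (2012), arXiv:1201.3055.
\bibitem{GH20} A. Guionnet and J. Husson, Large deviations for the largest eigenvalue of Rademacher matrices, \emph{Ann. Probab.} 48 (2020).
\bibitem{GHR26} A. Guionnet, J. Husson and J. Reker, Large deviations for the largest eigenvalue of a polynomial in Gaussian matrices, arXiv:2610.25353.
\bibitem{GM20} A. Guionnet and M. Ma\"ida, Large deviations for the largest eigenvalue of the sum of two random matrices, \emph{Electron. J. Probab.} 25 (2020), no. 14, arXiv:1810.02538.
\bibitem{Ha97} U. Haagerup, On Voiculescu's $R$- and $S$-transforms for free non-commuting random variables, in \emph{Free Probability Theory}, Fields Inst. Commun. 12, 1997.
\bibitem{Ku23} S. Kuriki, Expected Euler characteristic method for the largest eigenvalue: (skew-)orthogonal polynomial approach, arXiv:2308.08228.
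\bibitem{MSS22} A. W. Marcus, D. A. Spielman and N. Srivastava, Finite free convolutions of polynomials, \emph{Probab. Theory Related Fields} 182 (2022).
\bibitem{Mc21} B. McKenna, Large deviations for extreme eigenvalues of deformed Wigner random matrices, \emph{Electron. J. Probab.} 26 (2021).
\bibitem{Me19} E. S. Meckes, \emph{The Random Matrix Theory of the Classical Compact Groups}, Cambridge University Press, 2019.
\bibitem{MP22} P. Mergny and M. Potters, Right large deviation principle for the top eigenvalue of the sum or product of invariant random matrices, \emph{J. Stat. Mech.} (2022), arXiv:2201.11836.
\bibitem{Vo91} D. Voiculescu, Limit laws for random matrices and free products, \emph{Invent. Math.} 104 (1991).
\end{thebibliography}

\end{document}
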